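\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainc}[main]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Str}{\Omega^{\mathrm{String}}}

\begin{document}
\title{On the classification of Bazaikin spaces}
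\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Closed manifolds of positive sectional curvature are hard to construct, and once a family of them is found, one would like to know which of its members are really different. Among the classical examples, two families are infinite in a fixed dimension. One consists of the $7$-dimensional Eschenburg spaces \cite{E}. Their classification goes back to Kreck and Stolz \cite{KS} and Kruggel \cite{Kr}, and different parameters can give diffeomorphic positively curved manifolds \cite{CEZ}. The other consists of the $13$-dimensional Bazaikin spaces \cite{Ba}
$$
\B_q=\diag(z^{q_0},\dots,z^{q_5})\backslash\SU(6)/\Sp(3),
$$
where the $q_i$ are odd integers with sum zero. The conditions under which $\B_q$ is a manifold, and is positively curved, are recalled in Section 1. Reordering $q$ or changing its sign does not change the space. We write $\sigma_i=\sigma_i(q)$ for the elementary symmetric polynomials. The order of $H^6(\B_q)$ is $s=|\sigma_3|/8$.

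Florit and Ziller \cite{FZ} computed the Pontryagin classes and the linking form of $\B_q$. They showed that, apart from the Berger space $q=(5,-1,\dots,-1)$, no Bazaikin space is homeomorphic to a homogeneous space, and no positively curved one is homotopy equivalent to a homogeneous space. They also found no homeomorphic pair among more than two billion positively curved examples. This led them to suggest that positively curved Bazaikin spaces are pairwise non-homeomorphic, or at least pairwise non-diffeomorphic. We show that both statements fail.

\begin{main}\label{A}
There are infinitely many pairs $q,q'$, with $q'$ not a reordering of $\pm q$, such that $\B_q$ and $\B_{q'}$ are diffeomorphic positively curved Bazaikin spaces.
\end{main}

The pairs come from rational points on an explicit elliptic curve. To recognize them as diffeomorphic, we classify all Bazaikin spaces in each of the three categories.

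\begin{main}\label{B}
Let $\B_q$ and $\B_{q'}$ be Bazaikin spaces, with signs chosen so that $\sigma_3(q)$ and $\sigma_3(q')$ are positive. Set $\Delta_i=\sigma_i(q')-\sigma_i(q)$, and let $5^r$ be the largest power of $5$ dividing $s$.
\begin{itemize}
\item[$a)$] They are homotopy equivalent if and only if
$$
\Delta_3=0,\quad \Delta_5\equiv0 \bmod s,\quad
5\Delta_5\equiv3\sigma_3\Delta_2 \bmod 2^9\cdot3^2\cdot5 .
$$
\item[$b)$] They are homeomorphic if and only if
$$
\Delta_2=\Delta_3=0,\quad 7\Delta_4\equiv\Delta_5\equiv0\bmod s
$$
and, in case $r>0$, also $\sigma_5\Delta_4+2\Delta_5\equiv0\bmod 5^{r+1}$.
\item[$c)$] They are diffeomorphic if and only if they are homeomorphic and
$$
\Delta_4\equiv0\bmod s,\quad \Delta_5\equiv0\bmod 2^{10}.
$$
\end{itemize}
\end{main}

The closest earlier result is due to Fang and Shen \cite{FS}. They proved part $(b)$ when $5\nmid s$. Under the same assumption they bounded the number of diffeomorphism types in a homeomorphism type by $84$ (by $12$ if $7\nmid s$), and they left the smooth classification open. Like them, we view $\B_q$ as an $\SU(6)/\Sp(3)$-bundle over $\CP^\infty$ and use $K$-theory. They apply modified surgery, whereas we first construct a homotopy equivalence and then compute its normal invariant. Our proof does not use their results.

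Part $(a)$ also completes the theorem of Florit and Ziller on homogeneous spaces, and shows that its curvature assumption cannot be removed.

\begin{mainc}\label{C}
With the sign of $q$ chosen as above, the following hold:
\begin{itemize}
\item[$i)$] $\B_q$ is homotopy equivalent to a compact homogeneous space if and only if $\sigma_3=40$ and $\sigma_5-24\sigma_2\equiv384\bmod 23040$;
\item[$ii)$] Every Bazaikin space, in particular the Berger space, is homotopy equivalent to infinitely many pairwise non-homeomorphic Bazaikin spaces.
\end{itemize}
\end{mainc}

Infinitely many non-homeomorphic Bazaikin spaces with the same cohomology ring were found earlier by Kerin \cite{Ke}.

Section 1 collects known facts and some congruences. Section 2 contains the homotopy classification and Corollary \ref{C}, and Section 3 the rest of Theorem \ref{B}. The examples of Theorem \ref{A} are constructed in Section 4.

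\section{Preliminaries}

As in \cite{FZ}, $\B_q$ is a \emph{Bazaikin space} if the $q_i$ are odd, have sum zero, and satisfy
\begin{equation}\label{gcd}
\gcd(q_i+q_j,\,q_k+q_l)=2\quad\text{for all distinct } i,j,k,l .
\end{equation}
It is \emph{positively curved} if, after deleting one entry of $q$, the pairwise sums of the other five are all positive or all negative. If \eqref{gcd} fails at an odd prime $p$, then the entries of $q$ cancel in pairs mod $p$, and hence $p\mid\sigma_3$.

Until Section 4 we assume $\sigma_3>0$. We set $c_i=\sigma_i/2^i$, so that $c_3=s$. We write $\B=\B_q$, and a prime marks the objects belonging to $q'$.

Let $J$ be the standard skew matrix. The map $A\mapsto AJA^t$ identifies $P=\SU(6)/\Sp(3)$ with the skew unitary matrices $\omega$ of Pfaffian $1$. Then $\B$ is the quotient of $P$ by the free circle action
$$
z\cdot\omega=\big(z^{(q_i+q_j)/2}\omega_{ij}\big).
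$$
Let $C=\CP^\infty$, let $L$ be the universal line bundle, and let $u=c_1(L)$. We use the same letters for their pullbacks. The Borel construction $E\to C$ of the action has fibre $P$, and $E\simeq\B$. We fix an orientation of $P$, which orients every $\B_q$. A reordering of $q$ is induced by an element of $\SU(6)$, so it preserves $u$ and the orientation. Complex conjugation induces a diffeomorphism of $\B$ taking $u$ to $-u$. Hence \emph{we only need to consider homotopy equivalences that preserve $u$}.

\begin{prop}[\cite{Ba}, {\cite[Sections 2, 3]{FZ}}]\label{known}
A Bazaikin space $\B$ is simply connected, $s$ is prime to $6$, and:
\begin{itemize}
\item[$a)$] $H^i(\B)$ is $\Z$ for $i=0,2,4,9,11,13$, is $\Z_s$ for $i=6,8$, and vanishes otherwise. The even groups are generated by the powers of $u$.
\item[$b)$] $p_1=-\sigma_2u^2$ and $8p_2=(3\sigma_2^2-\sigma_4)u^4$. The integer $\sigma_2$ is odd, so $w_2=u\bmod2$.
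\item[$c)$] $P\simeq\Sph^5\cup e^9\cup e^{14}$, where $e^9$ is attached by a generator of $\pi_8(\Sph^5)=\Z_{24}$. We have $H^*(P)=\Lambda(x_5,x_9)$, with generators independent of $q$. In $E\to C$ they transgress to $su^3$ and to $c_5u^5\bmod s$, and $c_5$ is a unit mod $s$.
\item[$d)$] Up to order, $q\equiv\pm(-1,1,1,1,1,1)\bmod4$, and $q\bmod3$ is one of
$$\pm(1,1,1,1,1,1),\quad\pm(1,1,1,0,0,0),\quad\pm(1,1,1,1,-1,0).$$
If $5\mid s$, then up to order $q\equiv(0,a,a,a,a,a)\bmod 5$ with $a\not\equiv0$. In this case $5$ divides $\sigma_2$ and $\sigma_4$.
\end{itemize}
\end{prop}

We also use $\hat P=\SU(8)/\Sp(4)$, with the circle action given by $(q_0,\dots,q_5,1,-1)$, and its Borel construction $\hat E\supset E$. We have $H^*(\hat P)=\Lambda(x_5,x_9,x_{13})$. The pair $(\hat P,P)$ is $12$-connected, with $\pi_{13}(\hat P,P)=\Z$. In the dimensions we need, $\hat P$ agrees with $\SU/\Sp$. By Bott periodicity, its non-zero homotopy groups up to dimension $14$ are
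$$
\pi_5=\pi_9=\pi_{13}=\Z,\qquad \pi_6=\pi_7=\pi_{14}=\Z_2,
$$
and $[P,\hat P]=KO^5(P)$. We denote the inclusion, and its class, by $j\in KO^5(P)$.

The next lemma shows that the conditions in Theorem \ref{B}$(b)$ imply those in $(a)$.

\begin{lem}\label{cong}
If $\Delta_2=\Delta_3=0$, then $q\equiv q'\bmod3$ up to order, and $2^9\cdot3^2$ divides $\Delta_5$.
\end{lem}

\begin{proof}
Let $\chi(\lambda)=\prod(\lambda-q_i)$, so that $\chi'-\chi=\Delta_4\lambda^2-\Delta_5\lambda+\Delta_6$.

The three patterns mod $3$ have $(\sigma_2,\sigma_3)\equiv(0,\mp1)$, $(0,\pm1)$ and $(-1,\pm1)$. Up to sign and symmetry, we thus only need to exclude $q\equiv(1,\dots,1)$ and $q'\equiv(-1,-1,-1,0,0,0)$. In that case $\sum(2q_i^3+3q_i^2)\equiv12\bmod27$, while the same sum for $q'$ is $3\bmod 27$. This is impossible, since the sum equals $6\sigma_3-6\sigma_2$. If a residue $\e$ occurs at least four times, then the coefficients of $(\lambda-\e)^i$, $i\le2$, in $\chi$ and $\chi'$ are divisible by $9$. Otherwise three entries are divisible by $3$, and $9$ divides $\sigma_5$ and $\sigma_5'$. Hence $9\mid\Delta_5$.

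Now let $q\equiv(-\e,\e,\dots,\e)\bmod4$ with $\e=\pm1$, and write $\chi=\sum b_i(\lambda-\e)^i$. The polynomial $2^{-11}\chi(\e+4\lambda)$ has integer coefficients, and reduces mod $2$ to $\lambda^{5-k}(\lambda+1)^k$ for some $k$. Thus $b_4/2^3$, $b_3/2^5$, $b_2/2^7$ are integers congruent mod $2$ to $k$, $\binom k2$, $\binom k3$, and $2^9\mid b_1$. From $b_4=15+\sigma_2$ and $b_3=\e(20+4\sigma_2)-\sigma_3$ we get $\sigma_3\equiv-8\e\bmod32$. So $\e$, $b_4$ and $b_3$ are the same for $q$ and $q'$. Since $\binom k3\equiv k\binom k2\bmod2$, it follows that $2^8\mid b_2'-b_2$. Hence $2^9$ divides $\Delta_5=2\e(b_2'-b_2)-(b_1'-b_1)$.
\end{proof}

\section{Homotopy type}

For a space $X$ over $C$, we write $(C,X)$ for the mapping cylinder pair. In complex $K$-theory we set
$$
\gamma^*=\bar\gamma L,\qquad \Ch\gamma=e^{-u/2}\ch\gamma .
$$
The involution $*$ multiplies the component of $\Ch$ of degree $2k$ by $(-1)^k$.

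Let $V=\bigoplus L^{(q_i+1)/2}\oplus L\oplus\C$. A point of $\hat E$ is a skew unitary isomorphism $\omega\colon\bar V\otimes L\to V$ of Pfaffian $1$. This defines a difference element $\kappa\in K^0(C,\hat E)$ with image $V-V^*\in K^0(C)$. Since $\bar\omega=-\omega^{-1}$, we have $\kappa^*=-\kappa$, and so
$$
\Ch\kappa=z_3+z_5+z_7+\cdots,\qquad z_k\in H^{2k}(C,\hat E;\Q).
$$
The image of $\Ch\kappa$ in the cohomology of $C$ is
$$
F=\sum_i\big(e^{q_iu/2}-e^{-q_iu/2}\big)=su^3+\tfrac1{12}(c_5-c_2s)u^5+\cdots.
$$

\begin{lem}\label{Y}
The classes $z_3$, $12z_5$, $360z_7$ restrict to generators of $H^5$, $H^9$, $H^{13}$ of the fibre $\hat P$, and $z_7$ takes the value $\pm1$ on a generator of $\pi_{13}(\hat P)$. Moreover,
$$
Y=360z_7+12c_2u^2z_5+c_4u^4z_3
$$
is the coboundary of a generator of $H^{13}(\hat E,E)=\Z$.
\end{lem}

\begin{proof}
On the fibre, $\kappa$ is the class of the inclusion $\hat P\subset\SU(8)$. Its pullback to $\SU(8)$ is represented by $A\mapsto AJA^t$, so it is $\mathrm{id}-\overline{\mathrm{id}}\in K^{-1}(\SU(8))$. Hence $z_k$ pulls back to $\pm2/(k-1)!$ times the primitive generator of degree $2k-1$. By Leray--Hirsch, $H^*(\hat P)\to H^*(\SU(8))$ is split injective, which gives the first claim. The class $z_7$ has the value $\pm2$ on a generator of $\pi_{13}(\SU(8))$. This group has index $2$ in $\pi_{13}(\hat P)$, since $\pi_{12}(\Sp(4))=\Z_2$, which gives the second claim.

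The group $\Gamma=\{(A,z)\in\U(6)\times\U(1):\det A=z^3\}$ acts transitively on $P$ by $z^{-1}A\omega A^t$. If $\Gamma_0$ is an isotropy group, then $E\to C$ is pulled back from $B\Gamma_0\to B\Gamma$, and so is the restriction of $Y$ to $(C,E)$. Since $H^{13}(B\Gamma_0;\Q)=0$, the universal class $Y$ is determined by its image in $H^{14}(B\Gamma;\Q)$. There $z_k$ becomes $2/k!$ times the $k$-th power sum of six variables with sum zero. By Newton's identities, $Y$ becomes their seventh elementary symmetric polynomial, which is zero. So $Y$ vanishes on $(C,E)$, and it is a rational multiple of the coboundary of a generator. Restriction to the fibre shows that the multiple is $\pm1$.
\end{proof}

We now work on $(C,\B)$. In $K$-theory, $C$ is tacitly replaced by $\CP^N$ with $N$ large. By Proposition \ref{known}, $H^*(C,\B)$ is torsion free and concentrated in even degrees. It contains $H^{\rm odd}(\B)$ as a direct summand, via the coboundary. Likewise, $K^{-1}(\B)$ is the kernel of $K^0(C,\B)\to K^0(C)$. Since $u^3$ has a unique rational lift to $(C,\B)$, there is a natural splitting of $\Q[u]$-modules
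\begin{equation}\label{split}
H^*(C,\B;\Q)=u^3\Q[u]\oplus H^{\rm odd}(\B;\Q).
\end{equation}
By the Gysin sequence, $H^9(\B)$ has index $s$ in $H^9(P)$. Lemma \ref{Y} therefore shows that on $(C,\B)$, where $Y=0$,
\begin{equation}\label{chk}
\Ch\kappa=F+\frac{x}{12s}\Big(1-\frac{c_2}{30}u^2\Big)
\end{equation}
for a generator $x$ of $H^9(\B)$. By duality, $u^2x$ generates $H^{13}(\B)$.

We use two classical integrality theorems, in the following form.
\begin{itemize}
\item[(I)] If $\gamma\in K^0(C,\B)$ and $\Ch\gamma$ vanishes below degree $2k$, then its component of degree $2k$ is integral, and that of degree $2k+4$ is $5$-integral \cite{A1}.
\item[(II)] If $\beta\in K^{-1}(\B)$ and $\Ch\beta$ vanishes in degree $9$, then $\langle\Ch\beta,[\B]\rangle\in\Z$. Indeed, this number equals $\langle e^{-u/2}\ch\beta\,\hat A(\B),[\B]\rangle$, and $w_2=u\bmod 2$ \cite{AH}.
\end{itemize}

Assume from now on that $s'=s$. By a \emph{section} we mean a lift $\omega\colon\B\to\hat E'$ of $\B\to C$, or equivalently an equivariant map $\tilde\omega\colon P\to\hat P$. By transgression, $\tilde\omega^*x_5=x_5$. Define $d\in\Z$ by $\tilde\omega^*x_9=dx_9$, and call $\omega$ \emph{normalized} if $d=1$.

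\begin{lem}\label{norm}
One always has $d\equiv1\bmod24$. A normalized section exists if and only if $s\mid\Delta_5$. Up to homotopy, any two normalized sections differ only on the top cell of $\B$.
\end{lem}

\begin{proof}
The groups $H^{i+1}(\B;\pi_i(\hat P))$ vanish for $i\ne5$, and the obstruction for $i=5$ is $su^3=0$. So sections exist. Proposition \ref{known}$(c)$ gives $d\equiv1\bmod24$ and $c_5'\equiv dc_5\bmod s$. Thus $s\mid\Delta_5$ if and only if $d\equiv1\bmod24s$.

The groups $H^i(\B;\pi_i(\hat P))$ vanish for $i\ne9,13$. A section can be altered by any element of $H^9(\B;\pi_9(\hat P))=\Z$, as there are no further obstructions to extending it. A generator changes $d$ by $\pm24s$, since the Hurewicz image in $H_9(\hat P)$ has index $24$.
\end{proof}

Set $\delta=\delta(u)=e^{u/2}-e^{-u/2}$. We identify elements of $K^0(C)$ with their Chern characters, so that $y=L+\bar L-2=\delta^2$. Since the $q_i$ are odd, $F/\delta^3$ is an integer polynomial in $y$, with constant term $s$. Hence
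$$
\phi=F'/F=1+\phi_1y+\cdots\in\Z[\tfrac1s][[y]],\qquad
\phi_1=\frac{c_5'-c_5}{12s}-\frac{c_2'-c_2}{12}.
$$
For a normalized section $\omega$, the class $\omega^*\kappa'-\phi\kappa$ vanishes on $C$, and its character $\Ch$ has no component in $H^9(\B)$ or $H^{11}(\B)$. By (I),
$$
\Ch(\omega^*\kappa'-\phi\kappa)=m(\omega)\,u^2x,\qquad m(\omega)\in\Z[\tfrac1s].
$$
By Lemma \ref{Y}, altering $\omega$ on the top cell by a generator of $\pi_{13}(\hat P)$ changes $m(\omega)$ by $\pm1$. The same lemma shows that the only obstruction to deforming $\omega$ into $E'$ is the integer $o(\omega)$ defined by $\omega^*Y'=o(\omega)u^2x$. From \eqref{chk} we obtain
\begin{equation}\label{obs}
o(\omega)=360\,m(\omega)+\frac{30\phi_1+c_2'-c_2}{s}
=360\,m(\omega)+\frac{5\Delta_5-3\sigma_3\Delta_2}{64s^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}$(a)$]
A homotopy equivalence $\B\to\B'$ forces $s=s'$. If it preserves $u$, it is a section with values in $E'$ and with $d=\pm1$, and hence it is normalized. Conversely, a normalized section with values in $E'$ induces the identity on $H^*(P)$, so it is a homotopy equivalence. By Lemma \ref{norm} and \eqref{obs}, the spaces are therefore homotopy equivalent if and only if $\Delta_3=0$, $s\mid\Delta_5$, and $360\mid o(\omega)$ for a normalized section $\omega$.

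At the primes $2$ and $3$, and at $5$ if $5\nmid s$, \eqref{obs} turns the last condition into the stated congruence, since $64\cdot360=2^9\cdot3^2\cdot5$. If $5\mid s$, that congruence holds trivially mod $5$, and we must show that $5\mid o(\omega)$. Omitting $\omega^*$ from the notation,
$$
o(\omega)u^2x=Y'-Y=360(z_7'-z_7)+12u^2(c_2'z_5'-c_2z_5)+(c_4'-c_4)u^4z_3 .
$$
By (I), applied to $\kappa$, $\kappa'$ and $\kappa'-\kappa$, the classes $z_3$, $z_5$, $z_5'$ and $z_7'-z_7$ are $5$-integral. Their coefficients are divisible by $5$, by Proposition \ref{known}$(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The proof of \cite[Theorem A]{FZ} shows that the Berger space is the only compact homogeneous space with the homotopy type of a Bazaikin space. It has $(\sigma_2,\sigma_3,\sigma_5)=(-15,40,24)$. Since $s=5$ implies $5\mid\sigma_2$, part $(i)$ follows from Theorem \ref{B}$(a)$.

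For $(ii)$, write $q=(a_1\pm w_1,a_2\pm w_2,a_3\pm w_3)$ with $\sum a_i=0$, and set $\langle v,w\rangle=\sum a_iv_iw_i$. Then $\sigma_3=2a_1a_2a_3+2\langle w,w\rangle$. The vector $\mathbf1=(1,1,1)$ is isotropic and orthogonal to $v=(a_2,-a_1,0)\ne0$. Let $\ell=\langle w,\mathbf1\rangle$. Replace $w$ by $w+k\mathbf1$ if $\ell=0$, and otherwise by
$$
w+2k\ell v-2\big(k\langle w,v\rangle+k^2\ell\langle v,v\rangle\big)\mathbf1 .
$$
This preserves $\sigma_3$. If $23040s\mid k$, it also preserves $q\bmod 23040s$, and hence \eqref{gcd} and the homotopy type. But the homeomorphism invariant $-\sigma_2=\frac12\|q\|^2$ tends to infinity with $k$.
\end{proof}

\begin{rem*}
The space $q=(-89,-89,15,21,31,111)$ is not distinguished from the Berger space by the homotopy invariants of \cite{FZ}. It has $\sigma_3=40$ and $\sigma_5\equiv1\bmod5$, so it is not homotopy equivalent to a homogeneous space. Notice also that $p_1\bmod5$ is a homotopy invariant among Bazaikin spaces.
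\end{rem*}

For the smooth classification we need to know the lift of a homotopy equivalence to $P$.

\begin{prop}\label{lift}
Suppose that $\Delta_2=\Delta_3=0$ and that $s$ divides $\Delta_4$ and $\Delta_5$. Let $f$ be a homotopy equivalence between $\B$ and $\B'$ preserving $u$, with lift $\tilde f\colon P\to P$. Then $\tilde f^*j-j\in KO^5(P)$ is pulled back from the top cell, and it vanishes if and only if $2^{10}\mid\Delta_5$.
\end{prop}

\begin{proof}
By symmetry we may regard $f$ as a section over $\B$. Since $o(f)=0$, \eqref{obs} gives $m(f)=-\Delta_5/(2^9\cdot9s^2)$. So $2^{10}\mid\Delta_5$ means that $m(f)$ is even in $\Z[\frac1s]$.

We first construct a section $\omega_0$ with $\tilde\omega_0\simeq j$ and $m(\omega_0)$ even. Let $t=L-1$. We have
$$
\Ch(V'-V)=-\tfrac16(c_4'-c_4)u^4+\tfrac1{24}(c_5'-c_5)u^5+\cdots,
$$
so $V'-V$ is a multiple of $st^4$ modulo $t^6$. Furthermore, $V-V^*\equiv s\bar Lt^3\bmod t^5$, and $t^5$ vanishes on $\B$ because $H^{10}(\B)=H^{12}(\B)=0$. Hence $V'-V$ has a lift $\gamma\in t\,K^0(C,\B)$. As rank $8$ is in the stable range, $\gamma$ is the difference element of an isomorphism $g\colon V\to V'$ over $\B$, which we may take special unitary. Since $\gamma$ vanishes on the fibre, the induced map $P\to\SU(8)$ is null-homotopic. Let $\omega_0=g\omega g^t$, with $\omega$ the tautological section of $\hat E$. Then $\tilde\omega_0\simeq j$ and $\omega_0^*\kappa'=\kappa+\gamma-\gamma^*$.

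Set $\psi=(V'-V)/(V-V^*)\in t\,\Z[\frac1s][[t]]$. Then $\phi=1+\psi+\bar\psi$, and $\beta=\gamma-\psi\kappa$ is an element of $K^{-1}(\B)[\frac1s]$ which vanishes on $P$. Since $\omega_0^*\kappa'-\phi\kappa=\beta-\beta^*$, we get $m(\omega_0)=\pm2\langle\Ch\beta,[\B]\rangle$. This is even by (II).

The section $f$ is obtained from $\omega_0$ by adding $k=m(f)-m(\omega_0)$ times a generator of $\pi_{13}(\hat P)$ on the top cell. The resulting change in $KO^5(P)$ is additive in $k$ and vanishes on the $9$-skeleton of $P$. So it comes from $\widetilde{KO}{}^5(\Sph^{14})=\Z_2$, and it is zero for even $k$.

Conversely, suppose that it is zero. A homotopy then gives a section $\Omega$ over the disc bundle $D(L)$ of $\B$, equal to $f$ on the zero section and to $\omega_0$ on the boundary $P$. The automorphism $\Omega\,\omega_0^{-1}$ defines a class $\theta\in K^{-1}(D(L),P)$ with $\theta^*=-\theta$. Thus $\Ch\theta$ vanishes in degrees $11$ and $15$. Restriction to the zero section shows that $\Ch\theta=\pm k\,Uux$, where $U$ is the Thom class. The $K$-theory Thom class has character $U(e^u-1)/u$, so $\theta$ corresponds to a class $\beta_0\in K^{-1}(\B)$ with $\ch\beta_0=\pm k\,ux$. Now (II) says that $k/2$ is an integer.
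\end{proof}

\section{Homeomorphism and diffeomorphism type}

Homeomorphic Bazaikin spaces satisfy $\Delta_2=0$, by the topological invariance of the rational Pontryagin classes. By Theorem \ref{B}$(a)$ they also satisfy $\Delta_3=0$ and $s\mid\Delta_5$. \emph{We assume these three conditions throughout this section.} By Lemma \ref{cong} and Theorem \ref{B}$(a)$ there are homotopy equivalences $\B'\to\B$ preserving $u$. Let $f$ be any one of them. Its lift acts trivially on $H^*(P)$, so $f$ preserves orientation.

We recall some facts from surgery theory; see \cite{Br,MM}. In dimension $13$, since $bP_{14}=0$, the map $f$ is homotopic to a diffeomorphism if and only if its normal invariant $n(f)\in[\B,G/O]$ vanishes. It is homotopic to a homeomorphism if and only if $n(f)$ vanishes in $[\B,G/\Top]$. The bundle underlying $n(f)$ is the difference of the stable tangent bundles. The non-zero homotopy groups of $G/O$ in our range are
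$$
\begin{array}{c|cccccccc}
i&2&4&6&8&9&10&12&13\\ \hline
\pi_i(G/O)&\Z_2&\Z&\Z_2&\Z\oplus\Z_2&\Z_2\oplus\Z_2&\Z_6&\Z&\Z_3
\end{array}
$$
Comparing the spin Thom class of a $G/O$-bundle with the one given by its fibre homotopy trivialization defines a unit $e\in1+\widetilde{KO}$. For a homotopy equivalence $M'\to M$, the fundamental class $[M']$ is mapped to $e\cap[M]$. This holds in $KO$-homology for spin manifolds, and in $K$-homology with $2$ inverted for oriented manifolds.

A generator of $\pi_8(G/O)$ modulo torsion has $p_2=\pm1440$. It maps to $\pm28\in\pi_8(G/\Top)=\Z$, and $e-1$ generates $\widetilde K(\Sph^8)$. On $\pi_9(G/O)=\pi_9^s/\operatorname{im}J$, the class $e-1$ is Adams' invariant $d_\R$. It is onto $\Z_2$, with kernel generated by Toda's element $\eta\varepsilon$ \cite{A2,To}.

The $4$-skeleton of $\B$ is $\CP^2$. The group $[\CP^2,G]$ vanishes, because $\pi_4^s=0$ and $\eta^3\ne0$, and $\widetilde{KO}(\CP^2)=\Z$ is detected by $p_1$. So $n(f)$ is trivial on $\CP^2$. The remaining obstructions to its vanishing are, successively,
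$$
n_8\in H^8(\B)=\Z_s,\qquad n_9\in H^9(\B;\pi_9(G/O))=\pi_9(G/O),
$$
and a class in $H^{13}(\B;\Z_3)$. Comparing $p_2$ gives
\begin{equation}\label{n8}
\Delta_4\equiv\pm8\cdot1440\,n_8\bmod s .
\end{equation}
This determines $n_8$, up to sign, at all primes other than $5$. At the prime $5$ we use a secondary invariant of the kind introduced by Kreck and Stolz \cite{KS}.

\begin{prop}\label{five}
If $r>0$, then $n_8\equiv0\bmod5^r$ if and only if $\sigma_5\Delta_4+2\Delta_5\equiv0\bmod5^{r+1}$.
\end{prop}

\begin{proof}
We use $K$-theory with coefficients in $R=\Z_{(5)}$. Since $K_1(C)=0$, the fundamental class of $\B$ is the boundary of some $w\in K_0(C,\B)$. Using \eqref{split}, set
$$
\iota(\B)=\langle\delta^3,\ch w\rangle\in\Q/R .
$$
This does not depend on $w$, since $\delta^3\in K^0(C)$. We compute it from an explicit $w$.

Order $q$ so that $5\mid q_0$. The first column of $\omega$ defines a map $P\to\Sph^9$, which is equivariant for the weights $w_i=(q_0+q_i)/2$, $1\le i\le5$. Their product is
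$$
D=c_5+sq_0^2/4,
$$
a unit in $R$. This map is the unit sphere bundle of the equivariant vector bundle $\xi=\SU(5)\times_{\SU(4)}\R^6$. After passing to the double cover of the circle, $\xi\otimes\C=\Lambda^2H$. Here $H$ is the orthogonal complement in $\bigoplus_{i\ge1}L^{q_i/2}$ of the line $L^{-q_0/2}$ spanned by the first column.

Let $\Phi\colon\C^5\to\C^5$ be given by $\Phi(z)=(z_i^{w_i})$, where $z^w$ means $\bar z^{|w|}$ for $w<0$. It is proper, it is transverse to $\Sph^9$, and it carries the Hopf action to the action with weights $w_i$. The bundle $\Phi^*\xi$ descends to the quotient $\CP^4$ of $\Phi^{-1}(\Sph^9)$, where we again call it $\xi$. If $W$ is its disc bundle, we obtain a map $h\colon(W,\partial W)\to(C,\B)$.

The manifold $\partial W$ is the transverse preimage of the section $(\omega_{i0})$ under the fibrewise map $\Phi\colon L^{\oplus5}\to\bigoplus L^{w_i}$ over $\B$. Comparing Euler classes over $C$, we see that this map multiplies Thom classes by $\rho=\prod\delta(w_iu)/\delta(u)$. Hence $h_*[\partial W]=\rho\cap[\B]$. As $\rho$ is a unit, we can take $w=h_*(\rho^{-1}\cap[W])$.

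Set $\tau=\xi\oplus\bigoplus L^{w_i}$. Then $\rho^{-1}\hat A(W)=\hat A(\tau)/D$, and the Euler class of $\xi$ is $\pm c_3(H)=\pm su^3$. So for every power series $g(u)$,
\begin{equation}\label{pair}
\langle u^3g,\ch w\rangle=\pm\frac1{sD}\,\big\langle g\,\hat A(\tau),[\CP^4]\big\rangle,
\end{equation}
with a sign independent of $q$. Since $f_*[\B']=(1\pm n_8y^2)\cap[\B]$, it follows that
\begin{equation}\label{diota}
\iota(\B')-\iota(\B)=\pm n_8/(sD).
\end{equation}

Let $S_k=\sum_{i\ge0}(q_i/2)^k$, so that $S_2=-2c_2$, $S_3=3s$ and $S_4=2c_2^2-4c_4$. Omitting powers of $u$, the Chern roots of $H$ have power sums $0$, $S_2-q_0^2/2$, $S_3$ and $S_4-q_0^4/8$. Hence the roots of $\xi$ have second and fourth power sums
$$
S_2-\tfrac12q_0^2\quad\text{and}\quad\tfrac32\big(S_2-\tfrac12q_0^2\big)^2-2\big(S_4-\tfrac18q_0^4\big).
$$
Adding $\sum w_i^2-3$ and $\sum w_i^4-3$, we find the corresponding sums for $\tau-3L$:
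$$
A_2=-4c_2-3,\qquad A_4=4c_2^2+4c_4+6q_0s-3 .
$$
The coefficient of $u^4$ in $(\delta/u)^3\hat A(\tau)=\hat A(\tau-3L)$ is $(5A_2^2+2A_4)/5760$. Since $5\mid q_0$, \eqref{pair} gives
$$
\iota(\B)=\pm\frac{N}{5760\,s\,c_5}\in\Q/R,\qquad N=88c_2^2+120c_2+8c_4+39 .
$$
Thus $\iota(\B')=\iota(\B)$ if and only if $8c_5(c_4'-c_4)\equiv N(c_5'-c_5)\bmod5^{r+1}$. As $N\equiv-1\bmod5$ and $5^r\mid\Delta_5$, this is the stated congruence. The claim now follows from \eqref{diota}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(b)$]
The group $\pi_i(G/\Top)$ is $\Z,0,\Z_2,0$ for $i\equiv0,1,2,3\bmod4$. With these coefficients, $H^{i-1}(\B;\pi_i)=0$ for $i\le8$ and $H^i(\B;\pi_i)=0$ for $i>8$. So $f$ is homotopic to a homeomorphism if and only if $28n_8=0$ in $\Z_s$. By \eqref{n8} and Proposition \ref{five}, this is equivalent to the remaining conditions in $(b)$.
\end{proof}

Two obstructions remain in the smooth category. The next lemma removes the part of $n_9$ which $d_\R$ does not see. It uses the classical pinch construction; cf.\ \cite{MTW}.

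\begin{lem}\label{pinch}
There is a self-equivalence of $\B$ which acts trivially on cohomology and has $n_8=0$ and $n_9=\eta\varepsilon$.
\end{lem}

\begin{proof}
Let $i\colon\Sph^5\to\B$ generate $\pi_5(\B)$, and let $\varepsilon_5\in\pi_{13}(\Sph^5)$ be a desuspension of $\varepsilon$ \cite{To}. Consider the map
$$
\B\to\B\vee\Sph^{13}\xrightarrow{\ \mathrm{id}\vee i\varepsilon_5\ }\B .
$$
Let $T$ be the Thom spectrum of the normal bundle of $\B$, with Thom class $U$ in degree $0$. This bundle is trivial over $\Sph^5$, so $i$ defines a class $a\in\pi_5(T)$. Our map represents the normal bordism class $[\mathrm{id}]+a\varepsilon\in\pi_{13}(T)$. Its normal invariant is therefore the image of $1+\hat a\varepsilon\in[\B,G]$, where the stable map $\hat a\colon\B\to\Sph^8$ is the Atiyah dual of $a$. Since $\varepsilon$ has order $2$, we have $n_8=0$, and we may localize at $2$.

Then $T$ has cells in dimensions $0,2,4,9,11,13$. The cofibre of $a$ is the Thom spectrum over $\B\cup_ie^6$. The map $\B\cup_ie^6\to C$ is $6$-connected, so in this cofibre $Sq^2(Uu^2)=Uu^3\ne0$. Hence $a$ is $\eta$ on the $4$-cell of $T$. Dually, $\hat a$ is $\eta$ on the $9$-cell of $\B$, and so $n_9=\eta\varepsilon$.
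\end{proof}

\begin{lem}\label{sphere}
If $n_8=0$ and $n_9=0$, then $\B'$ is diffeomorphic to $\B$.
\end{lem}

\begin{proof}
The class $n(f)$ is pulled back from the top cell. The group $\pi_{13}(G/O)$ is generated by $\beta_1\alpha_1$, where $\beta_1\in\pi_{10}(G/O)$ and $\alpha_1$ is detected by $\mathcal P^1$ \cite{To}. If $3\nmid\sigma_2$, then $\mathcal P^1x=\pm p_1x\ne0\bmod 3$ by Wu's formula. So the differential $H^9(\B;\pi_{10})\to H^{13}(\B;\pi_{13})$ in the spectral sequence for $[\B,G/O]$ is onto, and $n(f)=0$.

Now let $3\mid\sigma_2$. Since $\pi_{13}(G/O)$ is the group of homotopy $13$-spheres, there is a diffeomorphism $\B'\cong\B\#\Sigma$ preserving $u$ and the orientation, for some homotopy sphere $\Sigma$. Consider the circle bundle $Q=P/\Z_3$ over $\B$. It has $H^1(Q;\Z_2)=H^2(Q;\Z_2)=H^3(Q)=0$, $H^4(Q)=\Z_3$ and $p_1=0$. So it has a unique string structure, and defines a class $[Q]\in\Str_{14}(B\Z_3)$. The diffeomorphism gives $[Q']=[Q]+[\Sigma\times\Sph^1]$, where $\Sph^1$ generates $\pi_1(B\Z_3)$. On the other hand, by Lemma \ref{cong} we may order $q'$ so that the two actions of $\Z_3$ on $P$ coincide. Hence $[\Sigma\times\Sph^1]=0$.

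Localized at $3$, the groups $\Str_k$ with $k\le14$ vanish unless $k=0,3,8,10,12,13$, and $\pi_{13}^s\to\Str_{13}$ is an isomorphism \cite{HR}. If $\Sigma$ were exotic, $\Sigma\times\Sph^1$ would thus generate $E^2_{1,13}$ in the Atiyah--Hirzebruch spectral sequence of $B\Z_3$. A differential into this group starts in $E_{p,15-p}$ with $p\in\{3,5,7,12,15\}$. The inversion of $\Z_3$ acts by $-1$ for $p=1$ and by $+1$ for $p=3,7,12,15$, so these differentials vanish. The group $E_{5,10}$ consists of permanent cycles, because the lens space $\Sph^5/\Z_3$ is a string manifold. Hence $E^2_{1,13}$ survives, and $\Sigma$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(c)$]
A diffeomorphism preserves $p_2$. We may therefore assume that the conditions in $(b)$ hold and that $s\mid\Delta_4$. Then $n_8=0$ for every $f$, by \eqref{n8} and Proposition \ref{five}.

The normal invariant of $\tilde f$ is the pullback of $n(f)$, and $x$ pulls back to $x_9$ mod $2$. So $e-1\in KO(P)$ has leading term $d_\R(n_9)x_9$, while $j$ has leading term $\pm x_5$. Hence, in $KO_9(\mathrm{pt})=\Z_2$,
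$$
\langle\tilde f^*j-j,[P]\rangle=\langle j(e-1),[P]\rangle=d_\R(n_9).
$$
Evaluation on $[P]$ is injective on classes pulled back from the top cell. By Proposition \ref{lift}, $d_\R(n_9)=0$ if and only if $2^{10}\mid\Delta_5$. This condition is therefore necessary for $f$ to be a diffeomorphism.

If it holds, then $n_9$ is $0$ or $\eta\varepsilon$. In the second case we compose $f$ with the self-equivalence $g$ of Lemma \ref{pinch}. Since $n(gf)=n(g)+(g^{-1})^*n(f)$, the composite has $n_8=n_9=0$. Lemma \ref{sphere} finishes the proof.
\end{proof}

\section{Positively curved examples}

We look for $q$ and $q'$ with two entries in common. The other four entries then have equal power sums up to degree $3$, and we use the classical description of such quadruples from the Prouhet--Tarry--Escott problem. The point is that a single further quadratic equation forces the congruences mod $s$. The notation in this section is independent of that of Sections 2 and 3.

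Given numbers $x,y,z,x',y',z',M$, define $m$ and $h$ by $m+h=x+y+z$ and $m-h=x'+y'+z'$. Set
\begin{multline*}
q=\tfrac12\big(M+x+y+z,\ M+x-y-z,\ M-x+y-z,\\
M-x-y+z,\ -2M+h,\ -2M-h\big),
\end{multline*}
and define $q'$ by replacing $x,y,z$ with $x',y',z'$, keeping the last two entries. Both have sum zero.

\begin{lem}\label{ident}
Let $S=x^2+y^2+z^2$ and $T=xyz$. Suppose that
\begin{equation}\label{eqs}
T=x'y'z',\qquad S=x'^2+y'^2+z'^2=M^2+Mm+m^2+h^2 .
\end{equation}
Then $2\sigma_3=2T-m(m^2+h^2-S)$, and
$$
\Delta_2=\Delta_3=0,\qquad\Delta_4=-h\sigma_3,\qquad\Delta_5=(q_4+q_5)\Delta_4 .
$$
\end{lem}

\begin{proof}
Let $G(\lambda)=\lambda(\lambda^2+h^2-S)-2T$. Summing cubes gives $2\sigma_3=-G(M)$, and the last equation in \eqref{eqs} gives $G(M)=G(m)$. Let $\varphi(\lambda)=\lambda^4-2S\lambda^2-8T\lambda$. The four numbers $2q_i-M$, $i\le3$, are the roots of $\varphi(\lambda)-\varphi(m+h)$, and the numbers $2q_i'-M$ are those of $\varphi(\lambda)-\varphi(m-h)$. Since $\varphi(m+h)-\varphi(m-h)=8hG(m)=-16h\sigma_3$, we obtain
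\[
\prod(\lambda-q_i')-\prod(\lambda-q_i)=-h\sigma_3(\lambda-q_4)(\lambda-q_5).\qedhere
\]
\end{proof}

Now let $(a,b,c)=(-43,89,137)$, and put
$$
(x,y,z)=(aX,bY,cZ),\qquad(x',y',z')=(bX,cY,aZ).
$$
The first equation in \eqref{eqs} then holds identically. The other two define a curve $\E$ in the projective space with coordinates $(X:Y:Z:M)$:
$$
253X^2+452Y^2=705Z^2,\qquad(2M+m)^2=4S-3m^2-4h^2,
$$
where $m=23X+113Y+47Z$ and $h=-66X-24Y+90Z$. It contains the points $O=(1:1:1:-33)$ and $O'=(1:1:1:-150)$. At $O$, both $q$ and $q'$ are reorderings of
$$
q^*=(-151,-19,29,33,33,75).
$$
This is a positively curved Bazaikin space, with $s=23\cdot47\cdot113$. Indeed, \eqref{gcd} only needs to be checked on the last five entries. There it says that each of the following pairs is coprime:
\begin{gather*}
(5,33),\ (5,54),\ (7,31),\ (7,52),\ (7,54),\\
(28,31),\ (28,33),\ (31,54),\ (33,52).
\end{gather*}

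\begin{lem}\label{ell}
$\E$ is an elliptic curve with origin $O$, and $O'$ has infinite order.
\end{lem}

\begin{proof}
With $k=253\cdot705$, the conic given by the first equation is parametrized by
$$
(X,Y,Z)=(1+1410t+kt^2,\ 1-kt^2,\ 1+506t+kt^2).
$$
Then $m=183+56212t-43kt^2$ and $h=-47520t+48kt^2$. With $v=2M+m$, the curve becomes $v^2=g(t)$, where $g=4S-3m^2-4h^2$ has degree $4$. Modulo $7$ the form $S$ vanishes on the conic, and
$$
g\equiv4(m^2-h^2)\equiv4(1+t)(1+4t)(1-t)\bmod7 .
$$
So the four branch points are distinct, and $\E$ is smooth of genus one.

The points $O$ and $O'$ are $(t,v)=(0,\pm117)$, and $g\equiv-t\bmod(13,t^2)$. Thus they reduce to the same smooth point mod $13$. By the N\'eron mapping property, $O'$ lies in the kernel of reduction of the N\'eron model at $13$. This kernel is the formal group over $13\Z_{13}$, which is torsion free; see \cite[IV.6]{S1} and \cite[Chapter IV]{S2}.
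\end{proof}

\begin{lem}\label{bad}
There is a finite set of primes $\Sigma\supset\{2,5\}$ with the following property. If $(X,Y,Z,M)$ is a primitive integer point of $\E$ and $p\notin\Sigma$, then $p$ does not divide two disjoint pair sums of $q$, nor of $q'$.
\end{lem}

\begin{proof}
Suppose that the entries of $q$ or $q'$ cancel in pairs modul{o} an odd prime. Then $\sigma_3\equiv0$. One of the three pairs lies among the first four entries, so also
$$
\Pi=\prod_{w\in\{x,y,z,x',y',z'\}}(M^2-w^2)\equiv0 .
$$
By the Nullstellensatz, it suffices to show that $\sigma_3$ and $\Pi$ have no common zero on $\E(\C)$.

By Lemma \ref{ident}, $\sigma_3$ is given on $\E$ by a cubic form in $X,Y,Z$, which is non-zero at $O$. It vanishes at the six points of the conic obtained from $(1:1:1)$ and $(c:a:b)$ by changing one sign. By B\'ezout's theorem it has no other zeros on the conic. At each of these points there is an ordering $(\alpha,\beta,\gamma)$ of $(a,b,c)$, respectively of $(ab,bc,ca)$, such that $m=\gamma$ and $h=\alpha-\beta$, and such that $(x,y,z)$ and $(x',y',z')$ equal $(\alpha,\beta,\gamma)$ up to order and signs. The equation for $M$ becomes
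$$
M^2+\gamma M=2\alpha\beta .
$$
So $\Pi=0$ would force $\gamma^2=\alpha\beta$, or $2\beta=\alpha\pm\gamma$, or $2\alpha=\beta\pm\gamma$. For $(-43,89,137)$ these all fail by inspection. For $(ab,bc,ca)$ they fail because $43$, $89$ and $137$ are distinct odd primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $N=2^{10}\prod_{p\in\Sigma}p$. The group $\E(\R)\times\prod_{p\in\Sigma}\E(\Q_p)$ is compact. By Lemma \ref{ell}, every neighbourhood of its origin therefore contains infinitely many multiples of $O'$. Represent such a multiple by a primitive integer vector $(X,Y,Z,M)$. If the neighbourhood is small enough, this vector is congruent to $X\cdot(1,1,1,-33)$ mod $2N$, with $X$ prime to $N$. Then $q$ and $q'$ are integer vectors, and up to order
$$
q\equiv q'\equiv Xq^*\bmod N .
$$
So their entries are odd, and \eqref{gcd} holds at the primes in $\Sigma$. It holds at all other primes by Lemma \ref{bad}. Up to order, $q/X$ and $q'/X$ are also close to $q^*$ in $\R^6$. Hence $\B_q$ and $\B_{q'}$ are positively curved Bazaikin spaces.

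The congruence shows that $5\nmid s$ and $2^{10}\mid\Delta_5$. By Lemma \ref{ident}, $\Delta_2=\Delta_3=0$, and $s$ divides $\Delta_4$ and $\Delta_5$. After changing both signs if necessary, Theorem \ref{B} shows that the two spaces are diffeomorphic.

Finally, $h$ vanishes at only finitely many points of $\E$. At all our other points $\Delta_4=-h\sigma_3\ne0$, so $q'$ is not a reordering of $\pm q$. Distinct points give distinct vectors $q$, and we obtain infinitely many pairs.
\end{proof}

\begin{rem*}
By \cite[Corollary C]{FZ}, only finitely many positively curved Bazaikin spaces have a given $s$. So these pairs represent infinitely many homotopy types. We have not determined the smallest diffeomorphic pair. We also do not know whether two positively curved Bazaikin spaces can be homeomorphic without being diffeomorphic. Theorem \ref{B} reduces this to a question about integers.
\end{rem*}

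\end{document}
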